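# A short proof that Khovanov's arc algebras are cellular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brundan and Stroppel proved that the generalised arc algebras $H_\Lambda$ are cellular and symmetric, and that their covers $K_\Lambda$ are cellular and quasi-hereditary. Their proof rests on a case analysis of individual surgeries. We replace it by a count of arrows in a trivalent graph. The argument covers all blocks and all fields. It also determines the action on cell modules: a coefficient is 1 whenever the grading allows it to be nonzero.

## 1. Results

### Notation

We follow [BS], but delete the dummy vertices $\circ$ and $\times$, which have no effect on the algebras.

A *weight* labels an interval of integers, the *vertices*, by $\vee$ and $\wedge$, so that outside some finite set no $\vee$ is to the left of a $\wedge$. The *Bruhat order* is generated by the swaps
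$$\cdots\vee\cdots\wedge\cdots\;<\;\cdots\wedge\cdots\vee\cdots .$$
A *block* $\Lambda$ consists of all weights obtained from a given one by permuting finitely many labels. It is *bounded* if there are finitely many vertices. Its *defect* $m\le\infty$ is the smaller of the numbers of $\vee$'s and $\wedge$'s.

A *cup diagram* $a$ consists of finitely many lower semicircles joining pairs of vertices, and downward rays at all other vertices, without crossings. It is *closed* if it has no rays. A weight *orients* $a$ if the two ends of each cup have different labels and no $\vee$-ray is to the left of a $\wedge$-ray. Let $O(a)$ be the set of weights in $\Lambda$ that orient $a$.

For $\lambda\in O(a)\cap O(b)$, the diagram $(a\lambda b)$ has $a$ below $\lambda$ and the mirror image of $b$ above it. It is a union of oriented circles and lines. A cup, cap or circle is *clockwise* if its leftmost label is $\wedge$, and *anticlockwise* otherwise. Let $\deg(a\lambda)$ be the number of clockwise cups of $a$, and put
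$$\deg(a\lambda b)=\deg(a\lambda)+\deg(b\lambda).$$
Write $\underline\alpha$ for the unique cup diagram that $\alpha$ orients with degree $0$ (see Lemma 1).

The diagrams $(a\lambda b)$ form a basis of an algebra $K_\Lambda$ over any field $\mathbb F$. Its product, recalled in §§3–4, satisfies $(a\lambda b)(c\mu d)=0$ for $b\ne c$, and
$$(a\lambda b)(b\mu d)=\sum_{\nu\in O(a)\cap O(d)}N_\nu\,(a\nu d),\qquad N_\nu\in\mathbb Z_{\ge0}.\tag{1}$$
For $m<\infty$, the subalgebra $H_\Lambda$ is spanned by the diagrams $(a\lambda b)$ in which $a$ and $b$ each have $m$ cups.

### Statements

**Theorem A.** *For every block, the coefficients in (1) have the following properties.*

1. *If $N_\nu\neq0$, then $\lambda\le\nu\ge\mu$ and $\deg(a\nu d)=\deg(a\lambda b)+\deg(b\mu d)$.*
2. *If $\mu\in O(a)$, then $N_\mu$ is independent of $d$ and equals*
$$s_{a\lambda b}(\mu):=\begin{cases}1&\text{if }\deg(a\mu)=\deg(a\lambda b)+\deg(b\mu),\\0&\text{otherwise.}\end{cases}\tag{2}$$

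**Theorem B** (Brundan–Stroppel).

1. *If $\Lambda$ is finite, then $K_\Lambda$ and $H_\Lambda$ are graded cellular algebras, with cellular basis $C^\lambda_{a,b}=(a\lambda b)$ and anti-involution $(a\lambda b)^*=(b\lambda a)$.*
2. *For any $\Lambda$, the graded simple $K_\Lambda$-modules are the shifts of one-dimensional modules $L(\alpha)$, $\alpha\in\Lambda$. The projective cover $P(\alpha)$ of $L(\alpha)$ is filtered by the shifted cell modules $V(\mu)\langle\deg(\underline\alpha\mu)\rangle$, one for each $\mu\in O(\underline\alpha)$. The composition factors of $V(\mu)$ are the $L(\alpha)\langle\deg(\underline\alpha\mu)\rangle$, one for each $\alpha$ with $\mu\in O(\underline\alpha)$.*
3. *If $m<\infty$, the finite-dimensional graded $K_\Lambda$-modules form a positively graded highest weight category with duality, with standard modules $V(\mu)$. In particular, $K_\Lambda$ is quasi-hereditary when $\Lambda$ is finite.*
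4. *If $m<\infty$, then $H_\Lambda$ is symmetric. A symmetrising form $\tau$ sends basis vectors of degree $2m$ to $1$ and all others to $0$.*

### Previous work and what is new

Khovanov [K] introduced the algebra of closed diagrams. The covers are due to Chen–Khovanov [CK] and Stroppel [S]. Theorem A, apart from formula (2), and all of Theorem B are due to Brundan and Stroppel [BS, Theorems 3.1, 4.4, 5.1–5.3, 6.2, 6.3 and their corollaries].

The simplest earlier proof I know is the original one. It follows the upper weight through each surgery, distinguishes fifteen planar configurations, and checks that the outcome does not depend on $d$. Ehrig and Stroppel [ES, §7] follow the same method in type D. Another route is to identify $K_\Lambda$ with an algebra already known to be quasi-hereditary, coming from perverse sheaves [S] or Hecke categories [BDHS]. That requires a substantial isomorphism theorem.

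The new contributions are the proof in §3, which needs no analysis of configurations, and formula (2), which replaces the algorithm for $s_{a\lambda b}(\mu)$ in [BS]. Sections 4 and 5 follow the outline of [BS], with all proofs supplied. No result of [BS] is used. The only fact about arc algebras that we quote is that Khovanov's product is well defined and associative [K, §2.4].

Our arrow count is a combinatorial form of the standard evaluation of a connected cobordism in Khovanov's TQFT. The idea of orienting three cup diagrams at once was suggested by Lee's basis of orientations [L] and by the interpretation of weights as torus fixed points in [SW].

Two auxiliary statements in the arXiv text of [BS], including clause (iii) of its Theorems 3.1 and 4.4, are false as printed. Section 6 gives counterexamples and corrections. Neither affects Theorem B.

## 2. Two elementary lemmas

**Lemma 1.** *Suppose $O(a)\neq\emptyset$. The weights in $O(a)$ agree on the rays of $a$, and the cups can be oriented arbitrarily. So $O(a)$ is finite and has a least element $\alpha$, its only element of degree $0$. The map $a\mapsto\alpha$ is a bijection from such cup diagrams to $\Lambda$. Its inverse $\alpha\mapsto\underline\alpha$ is bracket matching, with $\vee$ as the opening bracket.*

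*Proof.* Two weights in $O(a)$ agree outside some finite interval containing all cups. Inside it they have equally many $\wedge$'s, hence equally many $\wedge$-rays. These precede the $\vee$-rays, so the two weights agree on all rays. Any cup can be reversed, and making it clockwise raises the weight.

To say that $\alpha$ orients $a$ with degree $0$ is to say that $a$ is the bracket matching of $\alpha$. This matching has finitely many pairs, because each pair meets the finite set in the definition of a weight. ∎

**Lemma 2.** *Let $C$ be a circle of $(a\lambda b)$ with $k$ cups.*

1. *The labels on $C$ alternate from left to right. Hence reversing an anticlockwise circle raises the weight.*
2. *The number of clockwise cups and caps on $C$ is $k-1$ if $C$ is anticlockwise, and $k+1$ if $C$ is clockwise.*

*Proof.* The horizontal line alternately enters and leaves the interior of $C$, and the interior always lies on the same side of the oriented curve. So the labels alternate. The change from $\vee\wedge\cdots\vee\wedge$ to $\wedge\vee\cdots\wedge\vee$ consists of $k$ raising swaps.

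Each of the $2k$ arcs turns the tangent by $\pi$ if anticlockwise and by $-\pi$ if clockwise. The total turning of a simple closed curve is $2\pi$ if it is anticlockwise and $-2\pi$ otherwise. This gives (2) of the lemma. ∎

## 3. Theorem A for closed diagrams

Khovanov's algebra $A_n$ has as basis the diagrams $(a\lambda b)$ with $a,b$ closed on $2n$ vertices. Label anticlockwise circles by $1$ and clockwise circles by $x$.

To compute $(a\lambda b)(b\mu d)$, draw the first diagram under the second. Then perform $n$ *surgeries*, outermost first, each replacing a cap of $b$ and its mirror-image cup by two vertical segments. A surgery merges two circles or splits one, and changes the labels as follows:
$$\begin{gathered}1\otimes1\mapsto1,\qquad 1\otimes x\mapsto x,\qquad x\otimes1\mapsto x,\qquad x\otimes x\mapsto0,\\ 1\mapsto1\otimes x+x\otimes1,\qquad x\mapsto x\otimes x.\end{gathered}\tag{3}$$
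The circles left at the end are those of $ad$.

### The graph

Record the surgeries in a trivalent graph $G$. It has one *node* for each surgery, and one edge for each circle, running from its creation to its destruction. The circles of $ab$ and $bd$ (*inputs*) and of $ad$ (*outputs*) give *legs*, that is, edges with one free end. All other edges are *internal*.

Each vertex $v$ of the number line lies on one circle in each of $ab$, $bd$ and $ad$. These three legs lie in the same component of $G$: follow the lower and upper copies of $v$ through the surgeries, and both end on the same output. Therefore:

> **(P)** The components of $G$ partition the vertices. All vertices on a leg belong to the component of that leg.

Encode the label $x$ on an edge by an arrow pointing forward in time, and the label $1$ by an arrow pointing backward. The six nonzero terms in (3), all with coefficient 1, then become a single rule:

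> *Exactly one arrow points into each node.*

Fix any $\nu\in O(a)\cap O(d)$. The weights $\lambda,\mu,\nu$ direct the legs, and $N_\nu$ is the number of ways to direct the internal edges according to the rule. Call a leg a *source* if it points into its node. **The sources are the clockwise inputs and the anticlockwise outputs.**

### Counting arrows

Consider a component with $t$ nodes, $\ell$ legs, $\sigma$ sources and $t-1+g$ internal edges. Here $g\ge0$, with equality exactly for a tree. Trivalence gives
$$\ell=t+2-2g.\tag{4}$$
If the rule holds, counting arrowheads at nodes gives $t=(t-1+g)+\sigma$. Thus
$$N_\nu\ne0\quad\Longrightarrow\quad\sigma+g=1\text{ in every component}.\tag{5}$$
A tree with one source can be directed in exactly one way, namely away from the source. Thus
$$(\sigma,g)=(1,0)\text{ in every component}\quad\Longrightarrow\quad N_\nu=1.\tag{6}$$

By Lemma 2, the degree of a closed diagram is $n$, plus its number of clockwise circles, minus its number of anticlockwise circles. Summing over components and using (4), we get
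$$\deg(a\lambda b)+\deg(b\mu d)-\deg(a\nu d)=\sum\bigl(t+\sigma-(\ell-\sigma)\bigr)=2\sum(\sigma+g-1).\tag{7}$$

### Proof of Theorem A(1)

Suppose $N_\nu\neq0$. The degrees add, by (5) and (7).

Every cup of a closed diagram joins an even vertex to an odd one. So the two orientations of any circle are the two *parity patterns*: $\vee$ on even vertices and $\wedge$ on odd ones, or the reverse.

By (5), each component has at most one source. Using (P), define a weight $\kappa$ by giving all vertices of a component the parity pattern of its source, or either pattern if it has none. Then $\kappa$ orients $a$, $b$ and $d$, and every source keeps its orientation under $\kappa$.

Clockwise inputs stay clockwise, so $\kappa$ is obtained from $\lambda$, and also from $\mu$, by reversing anticlockwise circles. Anticlockwise outputs stay anticlockwise, so $\nu$ is obtained from $\kappa$ by reversing anticlockwise circles. Lemma 2 gives
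$$\lambda,\mu\le\kappa\le\nu.\qquad∎$$

### Proof of Theorem A(2)

Take $\nu=\mu$. The leftmost vertex of a component is leftmost on its circle in $(b\mu d)$ and on its circle in $(a\mu d)$. These two circles are therefore both clockwise or both anticlockwise. One is an input and the other an output, so one of them is a source. Hence $\sigma\ge1$ in every component.

The term $\deg(d\mu)$ cancels from (7), leaving
$$\deg(a\lambda b)+\deg(b\mu)-\deg(a\mu)=2\sum(\sigma+g-1),$$
and every summand is nonnegative. If the left side is nonzero, then $N_\mu=0$ by (5). If it is zero, every component has $(\sigma,g)=(1,0)$, and $N_\mu=1$ by (6). ∎

## 4. Arbitrary blocks

We now recall the definition of $K_\Lambda$ and check that it makes sense. Its structure constants are among those of the algebras $A_n$, so it inherits Theorem A.

### Bounded blocks

Suppose the weights of $\Lambda$ have $p$ labels $\wedge$ and $q$ labels $\vee$. Put $\hat\lambda=\vee^p\lambda\wedge^q$.

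If $\lambda$ orients $a$ and $a$ has $r$ cups, its rays read $\wedge^{p-r}\vee^{q-r}$. Form a closed diagram $\hat a$ by joining, without crossings, the $\wedge$-rays to the nearest new vertices on the left, the $\vee$-rays to the nearest new vertices on the right, and the remaining $r$ new vertices on the left to the remaining $r$ on the right. All new cups are anticlockwise, so $\deg(\hat a\hat\lambda)=\deg(a\lambda)$.

Conversely, in a closed cup diagram oriented by $\hat\lambda$, no cup joins two new vertices on the same side. Old vertices joined to new ones on the left carry $\wedge$, and those joined to new ones on the right carry $\vee$. As there are no crossings, the former precede the latter, and the diagram is $\hat a$ for a unique $a$ oriented by $\lambda$.

So $(a\lambda b)\mapsto(\hat a\hat\lambda\hat b)$ is a degree-preserving bijection onto the basis vectors of $A_{p+q}$ with weight in $\hat\Lambda=\{\hat\lambda:\lambda\in\Lambda\}$.

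A lowering swap cannot involve the prefix $\vee^p$ or the suffix $\wedge^q$. Hence $\hat\Lambda$ is a lower set in the Bruhat order, isomorphic to $\Lambda$ as a poset. By §3, the basis vectors with weight outside $\hat\Lambda$ span a two-sided ideal $I$. By definition,
$$K_\Lambda=A_{p+q}/I$$
under the above bijection. Theorem A for $K_\Lambda$ follows at once.

If $p=q=n$ and $a,b$ are already closed, closing $(a\lambda b)$ only adds $n$ concentric circles labelled $1$. These multiply by $1\otimes1\mapsto1$, so $H_\Lambda=A_n$ in this case.

### Unbounded blocks

To compute $(a\lambda b)(b\mu d)$, choose a finite interval containing all cups of $a$, $b$ and $d$. Call it a *window*. By Lemma 1, all weights in $O(a)\cup O(b)\cup O(d)$ agree outside the window, and their restrictions lie in one bounded block. Delete the vertical lines outside the window, multiply in that block, and restore the lines.

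To see that the window does not matter, enlarge it by one vertex. This changes all the weights $\hat\lambda$ in the same way:

- Adding $\vee$ on the left or $\wedge$ on the right replaces $\hat\lambda$ by $\vee\hat\lambda\wedge$.
- Adding $\wedge$ on the left or $\vee$ on the right inserts an adjacent pair $\vee\wedge$ at a fixed position.

If $a=\underline\alpha$, then $\hat a$ is the bracket matching of $\hat\alpha$, and the two extra letters match each other. So each closed diagram gains one circle labelled $1$, through the same two vertices. This adds a separate surgery $1\otimes1\mapsto1$ and changes no coefficient.

Associativity follows by choosing one window for all three factors. Restoring the lines preserves degrees and Bruhat inequalities. This proves Theorem A for every block. ∎

## 5. Proof of Theorem B

Put $e_\alpha=(\underline\alpha\alpha\underline\alpha)$. In $A_n$ this diagram consists of circles labelled $1$, each with one cup and one cap, and multiplication merges each of them into the other factor. So $e_\alpha(a\lambda b)$ equals $(a\lambda b)$ if $a=\underline\alpha$ and is zero otherwise, and similarly on the right. Reflecting the stacked picture shows that $*$ is an anti-automorphism of $A_n$. Both facts pass to $K=K_\Lambda$ by §4.

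### (1) Cellularity

Modulo basis vectors of weight greater than $\mu$, Theorem A gives
$$(a\lambda b)(c\mu d)\equiv\begin{cases}s_{a\lambda b}(\mu)\,(a\mu d)&\text{if }b=c\text{ and }\mu\in O(a),\\0&\text{otherwise.}\end{cases}\tag{8}$$
The coefficient does not depend on $d$, which is the multiplication axiom of Graham and Lehrer [GL]. The basis and the anti-involution have the required form, and $\deg(a\lambda b)=\deg(a\lambda)+\deg(b\lambda)$ makes the cell datum graded. Restricting to cup diagrams with $m$ cups gives the same result for $H_\Lambda$. ∎

### (2) Projective and cell modules

The algebra $K$ is nonnegatively graded, and its degree zero part is $\bigoplus_\alpha\mathbb Fe_\alpha$ by Lemma 1. In any graded module, the part of degree at least $j$ is a submodule. So the graded simple modules are the shifts of the one-dimensional modules $L(\alpha)$ on which $e_\alpha$ acts as $1$. The projective module $P(\alpha)=Ke_\alpha$ is generated by its one-dimensional degree zero part, and is therefore the projective cover of $L(\alpha)$.

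Let $V(\mu)$ have a basis vector $(c\mu|$ of degree $\deg(c\mu)$ for each $c$ oriented by $\mu$. Let $K$ act by (8) with $d$ erased.

List $O(\underline\alpha)$ as $\mu_1,\dots,\mu_h=\alpha$, with larger weights before smaller ones. By Theorem A, the vectors $(c\mu_j\underline\alpha)$ with $j\le i$ span a submodule $M_i$ of $P(\alpha)$. By (8),
$$M_i/M_{i-1}\cong V(\mu_i)\langle\deg(\underline\alpha\mu_i)\rangle .$$
This is the asserted filtration. Taking $i=h$ also shows that $V(\alpha)$ is a module and a quotient of $P(\alpha)$.

Now filter $V(\mu)$ by degree. Each basis vector $(\underline\alpha\mu|$ contributes one factor $L(\alpha)\langle\deg(\underline\alpha\mu)\rangle$, as asserted. By Lemma 1, the only factor of degree zero is $L(\mu)$, and all other factors have $\alpha<\mu$. ∎

### (3) The highest weight structure

We first check finiteness. A cup diagram oriented by $\mu$ has at most $m$ cups. Each cup therefore has length less than $2m$, and it encloses or equals a cup joining adjacent vertices. The weight $\mu$ has only finitely many adjacent pairs with different labels. So $V(\mu)$ is finite-dimensional, and by part (2) so is $P(\alpha)$.

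Bruhat intervals are finite too. In a chain of raising swaps from $\lambda$ to $\mu$, the leftmost and rightmost vertices involved can each change in only one direction. They are thus among the finitely many vertices where $\lambda$ and $\mu$ differ.

The graded dual, twisted by $*$, is a duality that fixes each $L(\alpha)$ and reverses shifts. The composition factors of $P(\alpha)$ lie in nonnegative degrees. By part (2), the kernel $M$ of $P(\alpha)\to V(\alpha)$ is filtered by shifts of modules $V(\mu)$ with $\mu>\alpha$, and the radical of $V(\alpha)$ has only factors $L(\beta)\langle j\rangle$ with $\beta<\alpha$.

It remains to see that $V(\alpha)$ is the largest quotient of $P(\alpha)$ with this last property. Each $V(\mu)$ is generated by $e_\mu V(\mu)$, so $M$ is generated by the spaces $e_\mu M$ with $\mu>\alpha$. These vanish in every such quotient.

This verifies the axioms of a positively graded highest weight category with duality. The costandard and indecomposable injective modules are the duals of the $V(\alpha)$ and $P(\alpha)$. For finite $\Lambda$, the same filtrations with gradings forgotten show that $K$ is quasi-hereditary [CPS]. ∎

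### (4) Symmetry

For a basis vector $u=(a\lambda b)$ of $H_\Lambda$, let $u^\#$ be $(b\lambda a)$ with all circles reversed. We show that, for basis vectors $u$ and $w$,
$$\tau(uw)=\begin{cases}1&\text{if }w=u^\#,\\0&\text{otherwise.}\end{cases}\tag{9}$$
Since $\#$ is an involution of the basis, this makes the form symmetric and nondegenerate.

In a cup diagram with $m$ cups, all rays have the same label. We may assume it is $\wedge$; otherwise exchange left with right and $\vee$ with $\wedge$. Passing to a window, we may also assume that $\Lambda$ is bounded.

If $(a\omega d)$ has degree $2m$, all its arcs are clockwise. Then $a$ and $d$ are both the bracket matching of $\omega$ with $\wedge$ as the opening bracket. So $d=a$, and $\omega$ is determined by $a$. Hence $\tau(uw)=0$ unless $w=(b\mu a)$ for some $\mu$, and in that case $\tau(uw)=N_\omega$.

Compute $N_\omega$ using the graph of the closed diagrams. A circle $C$ of $\hat a\hat b$ with $k$ cups interacts only with its mirror image. The two undergo $k$ surgeries and produce $k$ outputs, one for each cup of $C$. Their component has $t=k$ and $\ell=k+2$, so $g=0$ by (4). By (5) and (6), $N_\omega$ is $1$ if every component has exactly one source, and $0$ otherwise.

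An output is a source exactly when it comes from a new cup of $\hat a$. Since there are no $\vee$-rays, every new cup begins in the prefix $\vee^p$. By alternation (Lemma 2), $C$ meets this prefix at most once.

- If $C$ meets the prefix, both inputs are anticlockwise and $C$ has exactly one new cup. So there is exactly one source.
- Otherwise $C$ is a circle of $ab$, and none of its outputs is a source. There is exactly one source if and only if $\lambda$ and $\mu$ orient $C$ oppositely.

Finally, $\lambda$ and $\mu$ agree on the lines of $ab$, because they agree on rays. This proves (9). ∎

## 6. Two corrections to [BS]

**The supplementary clause.** Theorems 3.1(iii) and 4.4(iii) of [BS] assert that $s_{a\lambda b}(\mu)=1$ whenever $b=\underline\lambda$ and $\mu$ orients $a$ and $b$. For a counterexample, take
$$\lambda=\vee\wedge\vee\wedge,\qquad\mu=\wedge\vee\wedge\vee,\qquad b=d=\underline\lambda,$$
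and let $a$ consist of two nested cups. The factor $(a\lambda b)$ is one circle labelled $1$, and $(b\mu d)$ is two circles labelled $x$. Both surgeries are merges, so the product is $1\cdot x\cdot x=0$.

The correct statement is as follows.

**Proposition.** *Let $b=\underline\lambda$ and $\lambda,\mu\in O(a)\cap O(b)$. Then $s_{a\lambda b}(\mu)=1$ if and only if every circle of $ab$ on which $\lambda$ and $\mu$ differ has just one cup. In particular, this holds if $\mu=\lambda$ or $a=b$.*

*Proof.* By Lemma 1, $\mu$ is obtained from $\lambda$ by reversing some circles. Under $\lambda$ all caps are anticlockwise, so a circle with $k$ cups is anticlockwise and has $k-1$ clockwise cups. After reversal it has one clockwise cup and $k$ clockwise caps. Its contribution to $\deg(a\lambda b)+\deg(b\mu)-\deg(a\mu)$ is then $2(k-1)$. Lines and unreversed circles contribute $0$. Now apply (2). ∎

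The only application of the clause in [BS], in the proof of its Theorem 5.2, has $a=b$ and remains valid.

**The size of the window.** Lemma 4.3 of [BS] asserts that extending the weights $\alpha,\lambda,\beta$ in each basis vector $(\underline\alpha\lambda\underline\beta)$ by a fixed extra label defines an algebra homomorphism. This can fail when the extension creates cups.

Take $\lambda=\wedge\vee$, let $a$ be two rays, and let $b$ be one cup. Then $(a\lambda b)(b\lambda a)=0$ by degree. After prefixing $\vee$ to the weights, the two factors become a pair $u,u^\#$ in a block of defect one, and their product is nonzero by (9).

So, in defining the product for an unbounded block, one must truncate to a sufficiently large interval. Section 4 shows that any interval containing all cups and caps of the factors will do.
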